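\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LieG}{{\mathsf G}}
\newcommand{\LieH}{{\mathsf H}}
\newcommand{\LieO}{{\mathsf O}}
\newcommand{\LieU}{{\mathsf U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}

\title[$\Gamma$-structures from geodesic symmetries]{$\Gamma$-structures from geodesic symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of \textsc{Hanke} and \textsc{Quast} on
$\Gamma$-structures. The first says that a nilpotent closed oriented manifold with free
rational cohomology algebra is a $\Gamma$-manifold. We obtain it by transferring
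\textsc{Hopf}'s multiplication from a product of odd spheres, using an elementary lifting
lemma in place of Postnikov decompositions.

The second says that on a compact symmetric space with such cohomology the geodesic
symmetries define a $\Gamma$-structure. We derive it from the identity $s_x(x)=x$, without the
classification of symmetric spaces and without assuming connected isotropy groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed connected oriented manifold. Following \textsc{Hopf} \cite{Ho2}, one calls a
continuous map $\psi:M\times M\to M$ a \emph{$\Gamma$-structure} if both partial maps
$\psi_x=\psi(x,-)$ and $\psi^y=\psi(-,y)$ have non-zero degree. \textsc{Hopf}'s theorem
\cite[Satz I]{Ho2} states that in this case $H^*(M;\Q)$ is a \emph{free algebra}, by which we mean
a free graded commutative algebra over $\Q$. In finite dimensions this is the same as an
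exterior algebra on finitely many generators of odd degree.

\textsc{Hanke} and \textsc{Quast} \cite[Thm.\ 1 and Cor.\ 2]{HQ} established a converse for
\emph{nilpotent} spaces, that is, for those whose fundamental group is nilpotent and acts
nilpotently on each higher homotopy group.

\begin{thm}\label{existence}
Every nilpotent closed connected oriented manifold whose rational cohomology is a free algebra
carries a $\Gamma$-structure.
\end{thm}

\begin{cor}\label{homogeneous}
Let $\LieH$ be a closed connected subgroup of a Lie group $\LieG$ such that $\LieG/\LieH$ is
compact and connected. If $H^*(\LieG/\LieH;\Q)$ is a free algebra, then $\LieG/\LieH$ carries a
$\Gamma$-structure.
\end{cor}

The proof in \cite{HQ} climbs the Postnikov tower of $M$. It annihilates the $k$-invariants by
self maps of the Postnikov stages, and the construction of these maps rests on the mod $p$
cohomology of Eilenberg--MacLane spaces. In Section \ref{SEC:spheres} we only ever use self maps
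of spheres. We construct maps
\[
   M\stackrel{f}{\longrightarrow} S \stackrel{g}{\longrightarrow} M
\]
of non-zero degree, where $S$ is a product of odd spheres, and carry \textsc{Hopf}'s
$\Gamma$-structure on $S$ over to $M$. The main point is the construction of $g$. It is obtained
one sphere at a time from the exponential law and the exact homotopy sequence of a fibration.
This argument treats circle factors like all others, and it does not see the action of the
fundamental group. Apart from elementary homotopy theory we use two textbook theorems, which are
stated at the beginning of Section \ref{SEC:spheres}.

The map $f$ goes back to \textsc{Serre} \cite[Chap.\ V]{Se2}. For simply connected $M$ the
existence of $g$ is also known. It belongs to the theory of $p$-universal spaces of
\textsc{Mimura, O'Neill} and \textsc{Toda} \cite{MOT}, and it is a special case of a theorem of
\textsc{Manin} \cite[Thm.\ B]{Ma} on spaces with positive weights; compare also \textsc{Sullivan}
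\cite[\S 12]{Sul}. Our contribution is a direct construction that covers all nilpotent $M$. None of
these results is assumed below.

The second theorem of \cite{HQ} concerns a Riemannian symmetric space $P$, with geodesic
symmetries $s_x$, and its \emph{canonical product}
\[
   \Theta:P\times P\to P,\quad \Theta(x,y)=s_x(y).
\]
In Section \ref{SEC:symmetric} we prove it in the following form.

\begin{thm}\label{symmetric}
For a compact connected oriented symmetric space $P$ the following are equivalent:
\begin{itemize}
\item The algebra $H^*(P;\Q)$ is free.
\item The map $\Theta$ is a $\Gamma$-structure.
\end{itemize}
If they hold and $H^*(P;\Q)$ has $r$ free generators, then $\deg\Theta^y=2^r$ for all $y\in P$.
\end{thm}

In \cite[Thm.\ 3]{HQ} the isotropy groups within the transvection group are assumed to be
connected. This makes $P$ orientable, so that Theorem \ref{symmetric} contains that result. The
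proof in \cite{HQ} reduces to irreducible simply connected spaces, identifies the relevant ones
in the classification, and quotes degree computations of \textsc{Araki} \cite{Ar}. The Lagrangian
Grassmannians had been treated by \textsc{Albers, Frauenfelder} and \textsc{Solomon} \cite{AFS} by
a signed count of preimages.

We instead restrict $\Theta$ to the diagonal, where it is the identity, and read off the action
of $\Theta^y$ on cohomology modulo products. The model for this is \textsc{Hopf}'s computation of
the degree of the power maps of a compact Lie group \cite{Ho1}. Restriction to the diagonal is
also familiar from \textsc{Eckmann}'s work on spaces with means \cite{Eck}.

\section{Products of spheres and $\Gamma$-structures}
\label{SEC:spheres}

We work with compactly generated spaces and Hurewicz fibrations, and we denote base points by
$o$. A \emph{rational equivalence} is a map inducing an isomorphism in rational cohomology. We
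shall use the following two classical theorems.

\begin{itemize}
\item[(S)] \emph{Serre's finiteness theorem} \cite{Se1}. If $n$ is odd and $j>n$, then
$\pi_j(S^n)$ is finite.
\item[(W)] \emph{The Whitehead--Serre theorem for nilpotent spaces}, see
\cite[Chap.\ I, \S 3 and Thms.\ II.2.16, II.3B]{HMR} or \cite[Thms.\ 4.5.2, 6.1.2]{MP}. The
homotopy groups of a connected nilpotent finite CW complex are finitely generated. A rational
equivalence $f$ between two such complexes induces isomorphisms of the rationalized homotopy
groups. That is, for each $j\geq 1$ the kernel of $\pi_j(f)$ is a torsion group, and every element
of its target has a positive power in its image.
\end{itemize}

We begin with the canonical product $\Theta(x,y)=s_x(y)=2\langle x,y\rangle x-y$ of the unit sphere
$S^n$, where $n$ is odd. As \textsc{Hopf} \cite{Ho2} observed, it is a $\Gamma$-structure. Indeed,
$s_x$ has degree $-1$. Under $\theta:=\Theta(-,o)$ the preimage of $o$ is $\{o,-o\}$. The
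differential of $\theta$ at $o$ is multiplication by $2$, we have $\theta(-x)=\theta(x)$, and the
antipodal map preserves the orientation. Hence $\deg\theta=2$. Taken factor by factor, $\Theta$
is then a $\Gamma$-structure on every product of odd spheres.

The same product gives a quick proof of a lemma of \textsc{Serre} \cite[Chap.\ V]{Se2}.

\begin{lem}\label{to_spheres}
Let $X$ be a finite CW complex, let $n$ be odd, and let $a\in H^n(X;\Q)$. Then some map
$h:X\to S^n$ pulls the generator of $H^n(S^n;\Q)$ back to $ca$, with a rational number $c\neq 0$.
\end{lem}

\begin{proof}
The based map $m(x,y):=s_x(s_o(y))$ satisfies $m(x,o)=\theta(x)$ and $m(o,y)=y$. On
$\pi_j(S^n\times S^n)=\pi_j(S^n)\oplus\pi_j(S^n)$ it therefore induces
$(\alpha,\beta)\mapsto\theta_*\alpha+\beta$. Define self maps of $S^n$ by
\[
   \varphi_1:=\theta,\qquad \varphi_{k+1}(x):=m(x,\varphi_k(x)).
\]
Then $(\varphi_k)_*=k\,\theta_*$ on every homotopy group. In particular $\deg\varphi_k=2k$.

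After scaling, $a$ comes from an integral class. A $K(\Z,n)$ can be built from $S^n$ with cells of
dimension at least $n+2$, so on the skeleton $X^{(n+1)}$ this class is induced by a map to $S^n$.
Suppose that $h:X^{(j)}\to S^n$, with $j>n$, induces a non-zero multiple of $a|_{X^{(j)}}$. By (S)
the order $k$ of $\pi_j(S^n)$ is finite, and $\varphi_k$ annihilates this group. Hence
$\varphi_k\circ h$ extends over all $(j+1)$-cells. The induced class is merely multiplied by $2k$,
since $H^n(X^{(j+1)};\Q)\to H^n(X^{(j)};\Q)$ is injective. After finitely many steps we reach $X$.
\end{proof}

We turn to maps in the opposite direction. Call a space \emph{small} if it has finitely many path
components (possibly none) and finite homotopy groups at every base point. Call a fibration
\emph{small} if all its fibres are small. By the exact homotopy sequence, a small fibration over a
small space has a small total space.

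\begin{lem}\label{mapping_spaces}
If $p:E\to B$ is a small fibration and $n\geq 1$, then the induced fibration of free mapping spaces
$E^{S^n}\to B^{S^n}$ is small as well.
\end{lem}

\begin{proof}
The fibre over $u:S^n\to B$ is the space $L$ of lifts of $u$. Evaluation at $o$ is a fibration from
$L$ to the small space $F=p^{-1}(u(o))$, so it suffices to show that its fibres are small. Write
$S^n=D^n/\partial D^n$. The pull back of $p$ to $D^n$ is fibre homotopy equivalent to $D^n\times F$.
Each fibre of $L\to F$ is therefore homotopy equivalent to a space of maps $D^n\to F$ with
prescribed values on $\partial D^n$. Such a space is empty or homotopy equivalent to an $n$-fold
loop space of $F$, and so it is small.
\end{proof}

Let $S=S^{n_1}\times\dots\times S^{n_r}$ with all $n_i\geq1$. By a \emph{dilation} of $S$ we mean a
product $\mu=\mu_1\times\dots\times\mu_r$ of based maps $\mu_i:S^{n_i}\to S^{n_i}$ of positive degree.
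Dilations are rational equivalences.

\begin{lem}\label{lifting}
Let $p:E\to B$ be a small fibration, and let $u:S\to B$ be a map with $u(o)\in p(E)$. Then there is
a dilation $\mu$ of $S$ such that $u\circ\mu$ lifts to $E$.
\end{lem}

\begin{proof}
We argue by induction on $r$, for all small fibrations at once. For $r=0$ there is nothing to prove.

Let $r=1$ and $n=n_1$. Choose a point $e$ in the fibre $F$ over $u(o)$. By the exact sequence
\[
   \pi_n(E,e)\stackrel{p_*}{\longrightarrow}\pi_n(B,u(o))\longrightarrow\pi_{n-1}(F,e)
\]
the cosets of the image of $p_*$ inject into the finite set $\pi_{n-1}(F,e)$. This includes the case
$n=1$. So the image of $p_*$ contains $[u]^k$ for some $k>0$. This class is represented by
$u\circ\mu$ with $\deg\mu=k$, and $u\circ\mu$ lifts by the homotopy lifting property.

Let $r>1$ and write $S=S^n\times S'$. The case $r=1$ provides a dilation $\mu_1$ of $S^n$ such that
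$x\mapsto u(\mu_1(x),o)$ lifts to $E$. In other words, the map
\[
   v:S'\to B^{S^n},\quad v(y)(x):=u(\mu_1(x),y),
\]
sends the base point into the image of $E^{S^n}\to B^{S^n}$. This fibration is small by Lemma
\ref{mapping_spaces}. By induction there are a dilation $\mu'$ of $S'$ and a lift
$w:S'\to E^{S^n}$ of $v\circ\mu'$. Now $(x,y)\mapsto w(y)(x)$ is a lift of
$u\circ(\mu_1\times\mu')$.
\end{proof}

\begin{prop}\label{both_ways}
Let $X$ be a connected nilpotent finite CW complex whose rational cohomology is free on generators
$a_1,\dots,a_r$ of odd degrees $n_1,\dots,n_r$, and let $S=S^{n_1}\times\dots\times S^{n_r}$. Then there
are rational equivalences $f:X\to S$ and $g:S\to X$.
\end{prop}

\begin{proof}
Let the components of $f$ be the maps that Lemma \ref{to_spheres} provides for $a_1,\dots,a_r$. Then
$f^*$ sends free generators to free generators, so $f$ is a rational equivalence.

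The space $S$ is nilpotent and has abelian homotopy groups. By (W), for every $j\geq1$ the kernel of
$\pi_j(f)$ is a torsion subgroup of a finitely generated nilpotent group, and the cokernel is a
finitely generated abelian torsion group. Both are thus finite. If we replace $f$ by its mapping
path fibration, the exact homotopy sequence shows that this fibration is small. It is surjective
because $S$ is path connected. Lemma \ref{lifting}, applied to $u=\mathrm{id}_S$, now gives a map
$g:S\to X$ such that $f\circ g$ is homotopic to a dilation. As $f$ and $f\circ g$ are rational
equivalences, so is $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
A closed manifold $M$ has the homotopy type of a finite CW complex (see \cite{We} for topological
manifolds). Take $f:M\to S$ and $g:S\to M$ from Proposition \ref{both_ways} and put
\[
   \psi(x,y):=g\bigl(\Theta(f(x),f(y))\bigr),
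\]
where $\Theta$ is the canonical product of $S$. The partial maps of $\Theta$ are products of self
maps of spheres of degree $-1$ or $2$. Hence
\[
   \psi_x=g\circ\Theta_{f(x)}\circ f\quad\text{and}\quad\psi^y=g\circ\Theta^{f(y)}\circ f
\]
are rational equivalences. In particular their degrees are non-zero.
\end{proof}

The same formula works for every complex $X$ as in Proposition \ref{both_ways}, which gives the more
general statement \cite[Prop.\ 9]{HQ}.

\begin{proof}[Proof of Corollary \ref{homogeneous}]
We recall the standard reason why Theorem \ref{existence} applies. As $\LieH$ is connected,
$\LieG/\LieH$ is orientable, and every based loop in $\LieG/\LieH$ lifts to a loop $\gamma$ at the
identity of $\LieG$. The homotopy $(t,x)\mapsto\gamma(t)x$ from the identity map to itself moves the
base point along the given loop. Thus $\pi_1(\LieG/\LieH)$ acts trivially on all homotopy groups,
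itself included, and $\LieG/\LieH$ is nilpotent.
\end{proof}

\begin{rem}
In \cite[Cor.\ 13]{HQ} it is deduced from Theorem \ref{existence} that the fundamental group of such a
manifold is virtually abelian, and it is asked whether that theorem can be avoided. The map $f$
alone suffices. Since $\pi_1(f)$ has finite kernel and abelian target, all conjugacy classes in
$\pi_1(M)$ are finite. The centre of $\pi_1(M)$ is the intersection of the centralizers of finitely
many generators, and so it has finite index.
\end{rem}

\section{The degree of the canonical product}
\label{SEC:symmetric}

This section is independent of the previous one. Let $P$ be a compact connected oriented symmetric
space with base point $o$, and put $\theta:=\Theta^o$. The following fact is classical, compare
\cite[\S 8.5]{W}.

\begin{lem}\label{symmetry_action}
Every geodesic symmetry of $P$ acts on $H^k(P;\Q)$ as multiplication by $(-1)^k$.
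\end{lem}

\begin{proof}
We may use real coefficients and, by the Hodge theorem, represent a class by its unique harmonic
$k$-form $\omega$. The isometries $s_x$, $x\in P$, are mutually homotopic because $P$ is connected.
The forms $s_x^*\omega$ are therefore harmonic and cohomologous to each other, so they all equal one
form $\omega'$. Since $s_x$ fixes $x$ with differential $-\mathrm{id}$, we get
$\omega'_x=(s_x^*\omega)_x=(-1)^k\omega_x$ for every $x\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
If $\Theta$ is a $\Gamma$-structure, then $H^*(P;\Q)$ is free by \textsc{Hopf}'s theorem.

Conversely, let $H^*(P;\Q)$ be the exterior algebra on classes $a_1,\dots,a_r$ of odd degree, and let
$I$ be the ideal they generate. The map $\Theta_o=s_o$ is a diffeomorphism and has degree $\pm1$, so we
only have to compute $\deg\theta$. By the K\"unneth theorem and restriction to $P\times\{o\}$ and
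$\{o\}\times P$,
\[
   \Theta^*a_i\equiv\theta^*a_i\otimes1+1\otimes s_o^*a_i \pmod{I\otimes I}.
\]
We pull this back along the diagonal $P\to P\times P$. Because $\Theta(x,x)=x$, and $s_o^*a_i=-a_i$ by
Lemma \ref{symmetry_action}, the result is $a_i\equiv\theta^*a_i-a_i$ modulo $I^2$, that is,
\[
   \theta^*a_i\equiv2a_i\pmod{I^2}.
\]
Multiplying these $r$ congruences and using $I^{r+1}=0$ we obtain
\[
   \theta^*(a_1\cdots a_r)=2^r\,a_1\cdots a_r .
\]
The class $a_1\cdots a_r$ spans the top cohomology of $P$. Hence $\deg\theta=2^r$.
\end{proof}

\begin{rem}[Lagrangian Grassmannians]
The rational cohomology of $\LieU_{2m+1}/\LieO_{2m+1}$ is free on $m+1$ generators, of degrees
$1,5,\dots,4m+1$. Theorem \ref{symmetric} gives $\deg\theta=2^{m+1}$, in agreement with the value
computed in \cite{AFS}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFS} P.\ Albers, U.\ Frauenfelder, J.\ P.\ Solomon,
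\emph{A $\Gamma$-structure on Lagrangian Grassmannians},
Comment.\ Math.\ Helv.\ \textbf{89} (2014), 929--936.

\bibitem{Ar} S.\ Araki,
\emph{On the Brouwer degrees of some maps of compact symmetric spaces},
Topology \textbf{3} (1965), 281--290.

\bibitem{Eck} B.\ Eckmann,
\emph{R\"aume mit Mittelbildungen},
Comment.\ Math.\ Helv.\ \textbf{28} (1954), 329--340.

\bibitem{HQ} B.\ Hanke, P.\ Quast,
\emph{$\Gamma$-structures and symmetric spaces},
Algebr.\ Geom.\ Topol.\ \textbf{18} (2018), no.\ 2. Numbering as in arXiv:1602.06753.

\bibitem{HMR} P.\ Hilton, G.\ Mislin, J.\ Roitberg,
\emph{Localization of nilpotent groups and spaces},
North-Holland Math.\ Studies \textbf{15}, North-Holland, Amsterdam, 1975.

\bibitem{Ho1} H.\ Hopf,
\emph{\"Uber den Rang geschlossener Liescher Gruppen},
Comment.\ Math.\ Helv.\ \textbf{13} (1940/41), 119--143.

\bibitem{Ho2} H.\ Hopf,
\emph{\"Uber die Topologie der Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen},
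Ann.\ of Math.\ \textbf{42} (1941), 22--52.

\bibitem{Ma} F.\ Manin,
\emph{Positive weights and self-maps}, arXiv:2108.02173.

\bibitem{MP} J.\ P.\ May, K.\ Ponto,
\emph{More concise algebraic topology},
University of Chicago Press, Chicago, 2012.

\bibitem{MOT} M.\ Mimura, R.\ C.\ O'Neill, H.\ Toda,
\emph{On $p$-equivalence in the sense of Serre},
Japan.\ J.\ Math.\ \textbf{40} (1971), 1--10.

\bibitem{Se1} J.-P.\ Serre,
\emph{Homologie singuli\`ere des espaces fibr\'es. Applications},
Ann.\ of Math.\ \textbf{54} (1951), 425--505.

\bibitem{Se2} J.-P.\ Serre,
\emph{Groupes d'homotopie et classes de groupes ab\'eliens},
Ann.\ of Math.\ \textbf{58} (1953), 258--294.

\bibitem{Sul} D.\ Sullivan,
\emph{Infinitesimal computations in topology},
Publ.\ Math.\ IH\'ES \textbf{47} (1977), 269--331.

\bibitem{We} J.\ E.\ West,
\emph{Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk},
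Ann.\ of Math.\ \textbf{106} (1977), 1--18.

\bibitem{W} J.\ A.\ Wolf,
\emph{Spaces of constant curvature}, 6th ed.,
AMS Chelsea, Providence, 2011.

\end{thebibliography}

\end{document}
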